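# A SHORT PROOF OF THE GENERALIZED SIMES INEQUALITY

Claude

*Autonomous unpublished manuscript*

Sarkar [*Ann. Statist.* **36** (2008) 337–363] extended Simes' inequality to the probability of $k$ or more rejections, for $p$-values that are multivariate totally positive of order two (MTP$_2$). The published proofs start from an exact formula for this probability, expressed through conditional distributions of the order statistics that remain when $k$ of the $p$-values are removed. We give a proof that needs no such formula. It consists of Markov's inequality, a comparison of two nested orthants and a one-step induction. Its only outside ingredient is the classical four functions inequality, whose proof is included. Exchangeability is not assumed, and the monotonicity condition of the original theorem is not needed for the bound obtained. The control of the $k$-FWER by the generalized Simes and Hochberg procedures follows directly.

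**1. Introduction.** Suppose that $n$ null hypotheses are tested with $p$-values $P_1,\ldots,P_n$, whose ordered values are $P_{1:n}\le\cdots\le P_{n:n}$. For a fixed $1\le k\le n$, the $k$-FWER of a procedure is the probability that it rejects $k$ or more true null hypotheses [8]. Given constants $\alpha_k\le\cdots\le\alpha_n$, the generalized stepup procedure rejects the hypotheses with the $i_0$ smallest $p$-values, where

$$
i_0=\max\{i:P_{i:n}\le\alpha_{\max(i,k)}\},
$$

and rejects nothing if there is no such $i$. Sarkar [13] used procedures of this form to extend Simes' test [15] and Hochberg's procedure [6] to the $k$-FWER.

Both extensions rest on one theorem. Write $a_i=\binom ik$, let $\mathcal C_k$ be the family of $k$-element subsets of $\{1,\ldots,n\}$, and put $P_{k:J}=\max_{j\in J}P_j$ for $J\in\mathcal C_k$.

THE GENERALIZED SIMES INEQUALITY ([13], Theorem 3.1). *Let $(P_1,\ldots,P_n)$ be MTP$_2$ and $0<\alpha_k\le\cdots\le\alpha_n<1$. If $a_i^{-1}\Pr\{P_{k:J}\le\alpha_i\}$ is nondecreasing in $i$ for every $J\in\mathcal C_k$, then*

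$$
\Pr\Big\{\bigcup_{i=k}^n(P_{i:n}\le\alpha_i)\Big\}\le a_n^{-1}\sum_{J\in\mathcal C_k}\Pr\{P_{k:J}\le\alpha_n\}.\tag{1.1}
$$

The case $k=1$ is Simes' inequality, proved for MTP$_2$ distributions in [11].

The proof in [13] has two stages. First, the left-hand side of (1.1) is evaluated exactly. The formula involves, for each $J$, the conditional distribution of the order statistics outside $J$ given the $p$-values in $J$. Second, the sign of each remainder term in the formula is found, using a change of density and three properties of MTP$_2$ distributions. The same plan is followed in [12] for the $k$-FDR.

Sarkar [14] later gave a simpler proof. It shortens the derivation of the formula, and it replaces MTP$_2$ by a regression condition that is verified there for exchangeable MTP$_2$ distributions. That condition can fail without exchangeability (see Section 3.3). The shortest published route to the whole theorem that we know therefore combines the first stage of [14] with the second stage of [13].

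In this article the exact formula is dispensed with. Markov's inequality bounds the probability of each event in (1.1) separately. These bounds remain valid inside an arbitrary increasing event, and there they can be compared with one another. Carrying that event along in an induction shows that the union costs no more than the last bound. No $p$-values are removed, and all conditioning is on orthants.

Several of the ideas are borrowed. Counting $k$-subsets of small $p$-values comes from [13, 14]. For $k=1$, conditioning on $\{P_j\le u\}$ is the basis of the proofs of false discovery rate control in [2, 3, 4]; see also [16]. When $k=1$ our induction, written out, is essentially their telescoping sum. Splitting a union at its last event is the device behind Doob's maximal inequality and its version for demimartingales [9]. The orthant comparison is a standard consequence of the FKG inequality [5, 7], which [13] also applies to a truncated density. Our contribution is the reduction of the theorem, for every $k$, to these steps alone.

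Section 2 gives the one fact about MTP$_2$ distributions that is needed. The inequality is proved in Section 3 and applied to the generalized Hochberg procedure in Section 4. Section 5 contains some final remarks.

**2. Preliminaries.** Vectors are ordered coordinatewise, and $\mathbf x\vee\mathbf y$ and $\mathbf x\wedge\mathbf y$ are their coordinatewise maximum and minimum. Integrals are taken with respect to a product $\sigma=\sigma_1\times\cdots\times\sigma_n$ of $\sigma$-finite measures on $\mathbb R$, so continuous and discrete $p$-values are both covered. All sets and functions are Borel. Nonnegative functions may take the value $\infty$, with $0\cdot\infty=0$.

2.1. *MTP$_2$ and the four functions inequality.*

DEFINITION 2.1. A random vector is MTP$_2$ if it has a density $f$ satisfying $f(\mathbf x)f(\mathbf y)\le f(\mathbf x\vee\mathbf y)f(\mathbf x\wedge\mathbf y)$ for all $\mathbf x,\mathbf y\in\mathbb R^n$.

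The next result is due to Ahlswede and Daykin [1], and in this form to Karlin and Rinott [7, Theorem 2.1]. Its usual proof is recalled in the Appendix.

RESULT 2.1. *If $f_1,f_2,f_3,f_4\ge0$ satisfy $f_1(\mathbf x)f_2(\mathbf y)\le f_3(\mathbf x\vee\mathbf y)f_4(\mathbf x\wedge\mathbf y)$ for all $\mathbf x,\mathbf y\in\mathbb R^n$, then*

$$
\int f_1\,d\sigma\int f_2\,d\sigma\le\int f_3\,d\sigma\int f_4\,d\sigma.
$$

2.2. *Conditioning on an orthant.* We identify events with subsets of $\mathbb R^n$, and $\Pr$ with the distribution of $(P_1,\ldots,P_n)$. An event $U$ is *increasing* if $\mathbf x\in U$ and $\mathbf x\le\mathbf y$ imply $\mathbf y\in U$. An *orthant* is a set $\{\mathbf x:\mathbf x\le\mathbf t\}$ with $\mathbf t\in(-\infty,\infty]^n$. We set $\Pr(\cdot\mid B)=0$ when $\Pr(B)=0$.

LEMMA 2.1. *Let $(P_1,\ldots,P_n)$ be MTP$_2$. If $B\subseteq B'$ are orthants and $U$ is increasing, then $\Pr(U\mid B)\le\Pr(U\mid B')$.*

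PROOF. If $\mathbf x\in U\cap B$ and $\mathbf y\in B'$, then $\mathbf x\vee\mathbf y\in U\cap B'$ and $\mathbf x\wedge\mathbf y\in B$. So Result 2.1 applies to the density $f$ multiplied by the indicators of these four sets. It gives $\Pr(U\cap B)\Pr(B')\le\Pr(U\cap B')\Pr(B)$. $\square$

**3. Generalized Simes' test.** We first prove the inequality, then deduce the level of the test, and finally compare our hypothesis with that of [14].

3.1. *The inequality.*

THEOREM 3.1. *Let $(P_1,\ldots,P_n)$ be MTP$_2$, $1\le k\le n$ and $\alpha_k\le\cdots\le\alpha_n$. Then*

$$
\Pr\Big\{\bigcup_{i=k}^n(P_{i:n}\le\alpha_i)\Big\}\le\sum_{J\in\mathcal C_k}c_J,\qquad\text{where } c_J=\max_{k\le i\le n}\frac{\Pr\{P_{k:J}\le\alpha_i\}}{a_i}.\tag{3.1}
$$

*In particular, if each maximum is attained at $i=n$, then (1.1) holds.*

PROOF. Let $A_i=\{P_{i:n}\le\alpha_i\}$ and $B_{J,i}=\{P_{k:J}\le\alpha_i\}$, and define the measures

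$$
Q_i(\cdot)=\sum_{J\in\mathcal C_k}c_J\Pr(\cdot\mid B_{J,i}),\qquad i=k,\ldots,n.
$$

On $A_i$, at least $i$ of the $p$-values are at most $\alpha_i$, so at least $a_i$ of the events $B_{J,i}$ occur. Markov's inequality and the definition of $c_J$ give

$$
\Pr(C)\le a_i^{-1}\sum_{J\in\mathcal C_k}\Pr(C\cap B_{J,i})\le Q_i(C)\qquad\text{for } C\subseteq A_i.\tag{3.2}
$$

Since $B_{J,i-1}\subseteq B_{J,i}$ are orthants, Lemma 2.1 gives, for $i>k$,

$$
Q_{i-1}(U)\le Q_i(U)\qquad\text{for increasing } U.\tag{3.3}
$$

We show by induction on $i$ that $\Pr\{U\cap(A_k\cup\cdots\cup A_i)\}\le Q_i(U)$ for every increasing $U$. For $i=k$ this follows from (3.2). For $i>k$, split $U$ into $U\cap A_i$ and $U\setminus A_i$, and note that the second part is again increasing. Apply (3.2) to the first part, and the induction hypothesis and then (3.3) to the second:

$$
\Pr\{U\cap(A_k\cup\cdots\cup A_i)\}\le Q_i(U\cap A_i)+Q_{i-1}(U\setminus A_i)\le Q_i(U).\tag{3.4}
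$$

Taking $i=n$ and $U=\mathbb R^n$ proves (3.1), because $Q_n(\mathbb R^n)\le\sum_Jc_J$. $\square$

REMARK 3.1. Suppose that all the $P_{k:J}$ have the same distribution function $G_k$. Markov's inequality alone gives $\Pr(A_i)\le a_nG_k(\alpha_i)/a_i$. For an arbitrary distribution, the union can be bounded by the sum of these numbers. Theorem 3.1 says that under MTP$_2$ their maximum suffices.

3.2. *The test.* The generalized stepup procedure makes $k$ or more rejections exactly on the event $A_k\cup\cdots\cup A_n$. The generalized Simes' test of [13] uses critical values satisfying

$$
G_k(\alpha_i)=\frac{a_i}{a_n}\,\alpha,\qquad i=k,\ldots,n,\tag{3.5}
$$

where $G_k$ is the common null distribution function of the $P_{k:J}$. We recover Proposition 3.1 of [13], including its equality case.

PROPOSITION 3.1. *Suppose that all the null hypotheses are true and (3.5) holds. The $k$-FWER is at most $\alpha$ if the $p$-values are MTP$_2$, and equals $\alpha$ if they are independent.*

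PROOF. Here $c_J=\alpha/a_n$ for each of the $a_n$ sets $J$, so the first assertion is (3.1).

For the second, let $U_i=\{P_{j:n}>\alpha_j\text{ for all } j>i\}$. Then $U_n=\mathbb R^n$ and $U_i\setminus A_i=U_{i-1}$. Thus the induction leading to (3.1) uses only $U=U_i$ at step $i$. We check that nothing is lost for these sets.

On $U_i\cap A_i$, exactly $i$ of the $p$-values are at most $\alpha_i$. Together with (3.5), this makes both inequalities in (3.2) equalities for $C=U_i\cap A_i$. Also, $Q_k(U_k\setminus A_k)=0$ because $B_{J,k}\subseteq A_k$.

Now let $i>k$. On $B_{J,i}$, and hence on $B_{J,i-1}$, the event $U_{i-1}$ coincides with

$$
W_{J,i}=\bigcap_{j=i}^n\big\{\#\{l\notin J:P_l\le\alpha_j\}<j-k\big\}.\tag{3.6}
$$

This event is independent of the $p$-values in $J$. So (3.3) is an equality for $U=U_{i-1}$, and the $k$-FWER equals $Q_n(\mathbb R^n)=\alpha$. $\square$

3.3. *An example.* Condition 2.1 of [14] requires $E\{\phi(P_l,\,l\notin J)\mid P_{k:J}=z\}$ to be nondecreasing in $z$ for every $J\in\mathcal C_k$ and every nondecreasing $\phi$. We show that MTP$_2$ does not imply this, even with uniform marginals and a common $G_k$. The example is not used in any proof.

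Take $n=4$ and $k=3$. Let $(P_1,P_2)$ and $(P_3,P_4)$ be independent, each uniform on $(0,\frac12]^2\cup(\frac12,1)^2$. The joint density is constant on a set closed under $\vee$ and $\wedge$, so it is MTP$_2$. The marginals are uniform. Any three coordinates consist of one pair and one independent coordinate, so their maxima have a common distribution.

For $M=\max(P_1,P_2,P_3)$ and $0<t<\frac12$,

$$
\Pr\{M\le\tfrac12+t\}=(\tfrac12+2t^2)(\tfrac12+t),\qquad
\Pr\{M\le\tfrac12+t,\ P_4>\tfrac12\}=(\tfrac12+2t^2)\,t.
$$

The ratio of the derivatives is

$$
\Pr\{P_4>\tfrac12\mid M=\tfrac12+t\}=\frac{1+12t^2}{1+4t+12t^2},
$$

which is strictly decreasing on $0<t<\frac14$. Hence Theorem 2.1 of [14] does not apply to this distribution, whereas Theorem 3.1 does.

**4. Generalized Hochberg's procedure.** This is the generalized stepup procedure with critical values satisfying

$$
G_k(\alpha_i)=\frac{\alpha}{a_{n+k-i}},\qquad i=k,\ldots,n.\tag{4.1}
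$$

The following is Theorem 4.2 of [13]. The reduction to the true null hypotheses is that of Romano and Shaikh [10], and the binomial estimate is from [13]. Because (3.1) has no monotonicity condition, no auxiliary critical values are needed.

THEOREM 4.1. *Suppose that the $p$-values of the true null hypotheses are MTP$_2$, and that the maximum of any $k$ of them has distribution function $G_k$. Then the procedure given by (4.1) has $k$-FWER at most $\alpha$.*

PROOF. Let $n_0$ be the number of true null hypotheses. We may assume $n_0\ge k$. Let $P_{1:n_0}\le\cdots\le P_{n_0:n_0}$ be their ordered $p$-values.

If exactly $i\ge k$ of them are rejected, then $k\le i_0\le n-n_0+i$, and therefore $P_{i:n_0}\le\alpha_{i_0}\le\alpha_{n-n_0+i}$. Theorem 3.1, applied to these $n_0$ variables, gives

$$
k\text{-FWER}\le a_{n_0}\max_{k\le i\le n_0}\frac{G_k(\alpha_{n-n_0+i})}{a_i}=\alpha\max_{k\le i\le n_0}\frac{a_{n_0}}{a_i\,a_{n_0+k-i}}.
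$$

The last maximum is at most 1, since

$$
\frac{a_{n_0}}{a_{n_0+k-i}}=\prod_{j=1}^k\Big(1+\frac{i-k}{n_0-i+j}\Big)\le\prod_{j=1}^k\Big(1+\frac{i-k}{j}\Big)=a_i.\qquad\square
$$

REMARK 4.1. If the whole vector of $p$-values is MTP$_2$, so is the subvector for the true null hypotheses. To see this, apply Result 2.1 to the sections $f(\mathbf x,\cdot)$, $f(\mathbf y,\cdot)$, $f(\mathbf x\vee\mathbf y,\cdot)$ and $f(\mathbf x\wedge\mathbf y,\cdot)$ of the density.

**5. Concluding remarks.** The MTP$_2$ assumption enters the proof of Theorem 3.1 only through (3.3), and only for the sets $U_{i-1}$. By (3.6), it is enough that

$$
\Pr(W_{J,i}\mid B_{J,i-1})\le\Pr(W_{J,i}\mid B_{J,i})\qquad\text{for all } J\in\mathcal C_k \text{ and } i>k.
$$

The event $W_{J,i}$ is increasing and depends only on the $p$-values outside $J$. So the last display also follows from Condition 2.1 of [14], by averaging over $z$. The same induction therefore yields the inequalities of both [13] and [14].

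The questions raised in Section 6 of [13], about the multivariate $t$ distribution and about averaging unequal $G_k$'s, are not addressed here.

## APPENDIX

**A.1. Proof of Result 2.1.** First let $n=1$. For $s<t$, put

$$
u=f_1(s)f_2(t),\quad v=f_1(t)f_2(s),\quad w=f_3(t)f_4(s),\quad z=f_3(s)f_4(t).
$$

The hypothesis at $(s,t)$ and $(t,s)$ gives $u\le w$ and $v\le w$. Multiplying the hypotheses at $(s,s)$ and $(t,t)$ gives $uv\le wz$.

It follows that $u+v\le w+z$. This is clear if $w$ is $0$ or $\infty$. Otherwise, $(w-u)(w-v)\ge0$ yields $w(u+v)\le w^2+uv\le w(w+z)$.

Integrate $u+v\le w+z$ over $\{s<t\}$ with respect to $\sigma_1\times\sigma_1$. Add the integral of $f_1(s)f_2(s)\le f_3(s)f_4(s)$ over the diagonal with respect to the same measure. By Tonelli's theorem, the sum is the required inequality.

Now let $n>1$, and set $g_l(\mathbf x)=\int f_l(\mathbf x,t)\,d\sigma_n(t)$ for $\mathbf x\in\mathbb R^{n-1}$ and $l=1,\ldots,4$. The one-dimensional case, applied to $f_1(\mathbf x,\cdot)$, $f_2(\mathbf y,\cdot)$, $f_3(\mathbf x\vee\mathbf y,\cdot)$ and $f_4(\mathbf x\wedge\mathbf y,\cdot)$, shows that

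$$
g_1(\mathbf x)g_2(\mathbf y)\le g_3(\mathbf x\vee\mathbf y)g_4(\mathbf x\wedge\mathbf y).
$$

Induction on $n$ completes the proof. $\square$

## REFERENCES

[1] AHLSWEDE, R. and DAYKIN, D. E. (1978). An inequality for the weights of two families of sets, their unions and intersections. *Z. Wahrsch. Verw. Gebiete* **43** 183–185.

[2] BENJAMINI, Y. and YEKUTIELI, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29** 1165–1188.

[3] BLANCHARD, G. and ROQUAIN, E. (2008). Two simple sufficient conditions for FDR control. *Electron. J. Statist.* **2** 963–992.

[4] FINNER, H., DICKHAUS, T. and ROTERS, M. (2009). On the false discovery rate and an asymptotically optimal rejection curve. *Ann. Statist.* **37** 596–618.

[5] FORTUIN, C. M., KASTELEYN, P. W. and GINIBRE, J. (1971). Correlation inequalities on some partially ordered sets. *Comm. Math. Phys.* **22** 89–103.

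[6] HOCHBERG, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. *Biometrika* **75** 800–802.

[7] KARLIN, S. and RINOTT, Y. (1980). Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. *J. Multivariate Anal.* **10** 467–498.

[8] LEHMANN, E. L. and ROMANO, J. P. (2005). Generalizations of the familywise error rate. *Ann. Statist.* **33** 1138–1154.

[9] NEWMAN, C. M. and WRIGHT, A. L. (1982). Associated random variables and martingale inequalities. *Z. Wahrsch. Verw. Gebiete* **59** 361–371.

[10] ROMANO, J. P. and SHAIKH, A. M. (2006). Stepup procedures for control of generalizations of the familywise error rate. *Ann. Statist.* **34** 1850–1873.

[11] SARKAR, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: A proof of the Simes conjecture. *Ann. Statist.* **26** 494–504.

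[12] SARKAR, S. K. (2007). Stepup procedures controlling generalized FWER and generalized FDR. *Ann. Statist.* **35** 2405–2420.

[13] SARKAR, S. K. (2008). Generalizing Simes' test and Hochberg's stepup procedure. *Ann. Statist.* **36** 337–363.

[14] SARKAR, S. K. (2008). On the Simes inequality and its generalization. In *Beyond Parametrics in Interdisciplinary Research: Festschrift in Honor of Professor Pranab K. Sen. IMS Collect.* **1** 231–242.

[15] SIMES, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. *Biometrika* **73** 751–754.

[16] WANG, R. (2022). Elementary proofs of several results on false discovery rate. Available at arXiv:2201.09350.
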